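# Add and merge: a short proof of the FPTAS for network improvement in series-parallel graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhaskar, Ligett and Schulman gave a fully polynomial-time approximation scheme (FPTAS) for spending a budget on the edges of a series-parallel network so as to minimize the equilibrium delay. We give a simpler algorithm and proof. The algorithm adds sorted lists in series and merges them in parallel. Its analysis consists of two short inductions, directly from the definition of equilibrium.

## 1. The theorem

A two-terminal *series-parallel* digraph is built from single edges by two operations. Series composition identifies the sink of one graph with the source of another. Parallel composition identifies the two sources and the two sinks. Let $G$ be such a graph with $m$ edges. We call the $2m-1$ graphs in its construction its *pieces*, and write $m_H$ for the number of edges of a piece $H$. The pieces can be found in linear time [7]. All paths below run from source to sink.

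An edge $e$ with flow $x$ and investment $y$ has delay
$$
\ell_e(x,y)=\Big(\frac{x}{c_e+\mu_e y}\Big)^{n_e}+b_e,
\qquad b_e,c_e,\mu_e\ge 0,\quad n_e>0 .
$$
If $c_e+\mu_e y=0$, the edge is closed and its delay is $\infty$. Put $\nu=\max\{1,\max_e n_e\}$.

An *allocation* is a vector $\beta\ge0$ of investments. A flow is an *equilibrium* under $\beta$ if every path whose edges all carry flow is a shortest path for the resulting delays. The *delay* of the equilibrium is the length of a shortest path.

We are given a demand $d>0$ and a budget $B>0$. Let $L(\beta)$ be the delay of the equilibrium of value $d$. This equilibrium exists and is unique if some path is open [1], and otherwise $L(\beta)=\infty$. Let $L^*$ be the optimum of $L(\beta)$ subject to $\sum_e\beta_e\le B$.

**Theorem.** For every instance and every $0<\varepsilon\le1$, one can compute an allocation $\hat\beta$ with
$$\sum_e\hat\beta_e\le B\qquad\text{and}\qquad L(\hat\beta)\le(1+\varepsilon)L^*$$
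using $O(m^4\nu^3/\varepsilon^3)$ arithmetic operations, comparisons and delay evaluations.

### Previous work and what is new

The FPTAS is due to Bhaskar, Ligett and Schulman [3, Section 7], who also show that the problem is NP-hard. I know of no other proof. Recent work on flows over time [5] cites their result and uses a dynamic program over flows and budgets for a different problem.

The proof in [3] has five ingredients:

1. a path-domination lemma for pairs of flows;
2. a minimax characterization of equilibria;
3. a rounding of the optimal flow through a path decomposition;
4. the optimality of a dynamic program over discretized flows and allocations;
5. a perturbation that removes an assumed lower bound on the optimal investments.

The proof below needs none of these. It never constructs a flow, and it replaces the rounding of flows by counting list entries. From [3] I keep the idea of trying all splits of a discretized budget, and the scaling inequality (1). Adding and merging sorted lists is a classical device for minimum-cost flows in series-parallel graphs [2, 4]. Its use for this problem and the counting analysis are the new parts.

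**Running times.** The theorem in the arXiv version of [3] states time $O(m^3\nu^2/\varepsilon^2)$, but its algorithm does not meet that bound. It divides flow and budget into $K=36m^2\nu^2/\varepsilon^2$ units each, so its table alone has $\Theta(mK^2)=\Theta(m^5\nu^4/\varepsilon^4)$ entries. An entry for a parallel composition is a minimum over as many as $\Theta(K^2)$ choices. The bound that this proof supports is therefore $O(mK^4)=O(m^9\nu^8/\varepsilon^8)$.

Our theorem improves this corrected bound, but it does not reach the printed one. The appendix, which the theorem does not need, reaches the printed bound up to logarithmic factors when exact real arithmetic has unit cost.

## 2. The algorithm

We may assume $c_e+\mu_e>0$ for all $e$. Otherwise delete the edges that can never be opened, and then those that no longer lie on a path. What remains is series-parallel, or is empty, in which case $L^*=\infty$.

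Set
$$
N=\lceil 4m\nu/\varepsilon\rceil,\qquad a=1+m/N,
$$
so that $a^{2\nu}\le e^{\varepsilon/2}\le1+\varepsilon$. Choose the units of flow and money so that
$$
d=N,\qquad B=N+m=aN .
$$
This only rescales the $c_e$ and $\mu_e$. If $x'\le ax$ and $y'\ge y/a$, then $c_e+\mu_ey'\ge(c_e+\mu_ey)/a$, and hence
$$
\ell_e(x',y')\le a^{2\nu}\ell_e(x,y)\le(1+\varepsilon)\,\ell_e(x,y). \tag{1}
$$

Every edge receives one unit of money, and the algorithm distributes the other $N$. For each piece $H$ and each $k\in\{0,\dots,N\}$, define a sorted list $T_{H,k}$ by
$$
T_{H,k}=
\begin{cases}
\big(\ell_e(1,k+1),\ \ell_e(2,k+1),\ \dots\big) & \text{if $H$ is an edge $e$},\\[4pt]
\displaystyle\min_{k_1+k_2=k}\ \big(T_{H_1,k_1}+T_{H_2,k_2}\big) & \text{if $H$ is $H_1,H_2$ in series},\\[8pt]
\displaystyle\min_{k_1+k_2=k}\ \operatorname{merge}\big(T_{H_1,k_1},T_{H_2,k_2}\big) & \text{if $H$ is $H_1,H_2$ in parallel}.
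\end{cases}
$$
Sums and minima are taken entry by entry. The merge of two lists is their sorted union, with multiplicity. We write $T[i]$ for the $i$th entry of $T$, where $i\ge1$.

The lists are infinite and tend to infinity. We compute only their first $N+1$ entries, which depend only on the first $N+1$ entries of earlier lists.

**Output** the allocation obtained by tracing back the entry $T_{G,N}[N+1]$, as described in Lemma 1.

## 3. The proof

The paths of a series composition are the concatenations of paths of its two parts. The paths of a parallel composition are the paths of either part. So an equilibrium of $H$ with value $x$ and finite delay $D$ restricts to equilibria of $H_1$ and $H_2$. Their values $x_r$ and delays $D_r$ satisfy:

- **Series:** $x=x_1=x_2$ and $D=D_1+D_2$.
- **Parallel:** $x=x_1+x_2$ and $D=\min(D_1,D_2)$, with $D_r=D$ whenever $x_r>0$.

**Lemma 1 (every entry can be achieved).** Each entry $T_{H,k}[i]$ traces back to a positive allocation on $H$, of total at most $k+m_H$, under which every equilibrium of value $x<i$ has delay $D\le T_{H,k}[i]$.

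*Proof.* We use induction on $H$. All delays are finite under a positive allocation.

*Edge.* Invest $k+1$. Then $D=\ell_e(x,k+1)\le\ell_e(i,k+1)$.

For a composition, take a split $k_1+k_2=k$ that attains the minimum in position $i$, and write $T_r=T_{H_r,k_r}$.

*Series.* Use the allocations for $T_1[i]$ and $T_2[i]$. Then
$$D=D_1+D_2\le T_1[i]+T_2[i]=T_{H,k}[i].$$

*Parallel.* The first $i$ entries of the merge consist of the first $i_1$ entries of $T_1$ and the first $i_2$ of $T_2$, where $i_1+i_2=i$. On $H_r$ use the allocation for $T_r[i_r]$, or one unit per edge if $i_r=0$. Since $x_1+x_2<i_1+i_2$, some $r$ has $x_r<i_r$. For this $r$ we have $i_r\ge1$ and
$$D\le D_r\le T_r[i_r]\le T_{H,k}[i].$$

In both cases the total is at most $(k_1+m_{H_1})+(k_2+m_{H_2})=k+m_H$. ∎

Now fix any allocation $\beta$ of total at most $B=aN$. Choose integers $k_e\ge\lfloor\beta_e/a\rfloor$ with sum $N$, and put $k_H=\sum_{e\in H}k_e$.

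**Lemma 2 (many entries are small).** Suppose that under $\beta$ the piece $H$ has an equilibrium with value $x$ and delay $D$. Then more than $ax-m_H$ entries of $T_{H,k_H}$ are at most $(1+\varepsilon)D$.

*Proof.* We use induction on $H$, and may assume $D<\infty$.

*Edge.* We have $k_e+1\ge\beta_e/a$. By (1), the first $\lfloor ax\rfloor>ax-1$ entries are at most $(1+\varepsilon)D$.

For a composition it suffices to consider the split $k_H=k_{H_1}+k_{H_2}$, because taking the minimum over splits only lowers entries. Write $T_r=T_{H_r,k_{H_r}}$.

*Series.* Each $T_r$ begins with more than $ax-m_H$ entries that are at most $(1+\varepsilon)D_r$. So $T_1+T_2$ begins with more than $ax-m_H$ entries that are at most $(1+\varepsilon)D$.

*Parallel.* Each $T_r$ has more than $ax_r-m_{H_r}$ entries that are at most $(1+\varepsilon)D$. This is trivial if $x_r=0$, and otherwise it is the induction hypothesis, since $D_r=D$. Merging adds the two counts. ∎

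**Proof of the theorem.** Let $\hat\beta$ be the output. By Lemma 1 its total is at most $N+m=B$. Apply Lemma 1 to $G$ with $d<N+1$, and Lemma 2 to $G$ with $ad-m=N$. Together they give
$$
L(\hat\beta)\ \le\ T_{G,N}[N+1]\ \le\ (1+\varepsilon)L(\beta).
$$
Since $\beta$ was arbitrary, $L(\hat\beta)\le(1+\varepsilon)L^*$.

Each composition has $O(N^2)$ pairs $(k_1,k_2)$, and each pair costs one sum or merge of length $N+1$. If the minimizing splits are stored, tracing back costs $O(N)$ per piece. The total is $O(mN^3)=O(m^4\nu^3/\varepsilon^3)$. ∎

Every computed entry is a sum of at most $m$ values $\ell_e(i,k+1)$. For rational data and integer exponents, all numbers therefore have bit length polynomial in the input size, $\nu$ and $\log(1/\varepsilon)$. So for polynomial delays of bounded degree, the algorithm is also an FPTAS in the Turing model.

## Appendix. Fewer operations in exact real arithmetic

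**Proposition.** Suppose exact real arithmetic, powers and comparisons have unit cost. Then a $(1+\varepsilon)$-approximate allocation can be found in $O(m^3\nu\,\varepsilon^{-2}\log^2N)$ operations.

The method uses numbers with about $N\log N$ bits of precision. It lowers the operation count, but I claim no gain in bit complexity.

*Proof.* Let $V=T_{G,N}[N+1]$, so that $L^*\le V\le(1+\varepsilon)L^*$. We search for $V$ with an approximate test.

*The search range.* Let $U$ be the length of a shortest path for the edge lengths $\ell_e(d,B/m)$. Splitting the budget evenly shows that $L^*\le U$. Every flow of value $d$ has a path whose edges all carry at least $d/m$, since otherwise some cut would carry less than $d$. Apply the first inequality of (1), with $m$ in place of $a$, along such a path of an equilibrium. This gives $U\le m^{2\nu}L^*$. Hence $m^{-2\nu}U\le V\le2U$.

*The test.* Given $\tau>0$, put $\delta=\varepsilon\tau/m$ and $J=\lceil m/\varepsilon\rceil+m\le N$. Let $T'$ be the lists obtained when all edge entries are rounded up to multiples of $\delta$. By induction, $T'_{H,k}[i]\le T_{H,k}[i]+m_H\delta$.

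For $0\le i\le N+1$ and $0\le q\le J$, let $C_H(i,q)$ be the least $k\le N$ such that $T'_{H,k}$ has at least $i$ entries that are at most $q\delta$. Set $C_H(i,q)=\infty$ if there is no such $k$. The list recursion becomes
$$
C_H(i,q)=
\begin{cases}
\min_{q_1+q_2=q}\ \big(C_{H_1}(i,q_1)+C_{H_2}(i,q_2)\big)&\text{in series},\\[2pt]
\min_{i_1+i_2=i}\ \big(C_{H_1}(i_1,q)+C_{H_2}(i_2,q)\big)&\text{in parallel},
\end{cases}
$$
with values above $N$ replaced by $\infty$.

Accept $\tau$ if $C_G(N+1,J)$ is finite. Every $\tau\ge V$ is accepted, because then $V+m\delta\le J\delta$. If $\tau$ is accepted, tracing back gives an allocation within budget with delay at most $J\delta\le(1+2\varepsilon)\tau$, by the induction of Lemma 1.

*Its cost.* Each entry for an edge is found by binary search on $k$. Each composition is a batch of min-plus convolutions, each of length at most $N+2$ and of total length $O(NJ)$.

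Following Yuval [6], encode $k$ as $M^{-k}$, where $M=N+3$, and encode $\infty$ as $0$. Compute ordinary convolutions by the fast Fourier transform. If the desired minimum is $k$, the resulting coefficient lies in $[M^{-k},M^{1-k})$, so binary search recovers $k$. One test thus costs $O(mNJ\log N)$ operations.

*The search.* Binary search over the values $m^{-2\nu}U(1+\varepsilon)^r$, $r=0,1,\dots$, finds an accepted $\tau\le(1+\varepsilon)V$ in $O(\log N)$ tests. The resulting ratio is at most $(1+2\varepsilon)(1+\varepsilon)^2$. Dividing $\varepsilon$ by a constant completes the proof. ∎
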